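# How a superfluid untwists itself: Exact recurrence of Rabi oscillations and sharp limits on the twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gradient in the Rabi frequency twists the order parameter of a two-component condensate, which then sheds the twist. We solve the nonlinear hydrodynamic equations for this process in closed form, in a nearly harmonic trap. The solution takes up and sheds any number of windings, returns to full Rabi contrast, and gives the winding spacing and recurrence time with no adjustable parameter. For the full Gross-Pitaevskii equations in the Thomas-Fermi limit we prove bounds on the twist and on the speed of the motion, which this solution saturates. We also find a torque below which the total density can never vanish on the central plane.

---

A superfluid with a single complex order parameter can lose a phase winding only where its density vanishes. A second internal state opens another route: the order parameter now defines a point on a sphere, and a winding can slip over a pole at constant total density. Matthews *et al.* [1] observed this in $^{87}$Rb. A steady torque wound four turns into the cloud, the turns disappeared, and the Rabi oscillations recurred at 180 ms with 60 percent contrast. From the observed number of turns they estimated a recurrence time of 133 ms. They left two questions open: how to predict the winding spacing at maximum twist, and when the total density is instead driven to zero on a plane.

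Williams *et al.* [2] treated weak twisting with two modes. The closest earlier theory of many windings is that of Park and Eberly [3], who derived a maximum winding number and a revival time by letting two wave packets fall freely in opposite directions and bounce off fixed walls. Their model is linear, and omits the pressure through which each packet obstructs the other. Interactions do matter: in a longer cloud, Hamner *et al.* [4] saw the winding saturate without reversing.

In this paper we give what is, to our knowledge, the first exact nonlinear solution for the whole cycle of twisting and untwisting. It answers the first question within superfluid hydrodynamics. We then drop the hydrodynamic approximation and prove that, in the Thomas-Fermi limit, no Gross-Pitaevskii (GP) evolution can outrun this solution or exceed its visibility-weighted twist. For the second question we prove a necessary condition. We do not prove that GP solutions converge to the hydrodynamic one, a point to which we return at the end.

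We take equal scattering lengths and a resonant drive of Rabi frequency $\Omega(z)$, with the atoms starting in state $|1\rangle$ and in the trap ground state $\psi_0=\sqrt{n_0}$. As in Ref. [3], the dressed amplitudes $\Phi_\pm=(\Phi_1\mp\Phi_2)e^{\mp i\Omega(0)t/2}/\sqrt2$ obey

$$
i\hbar\,\partial_t\Phi_\pm=\Big[-\frac{\hbar^2\nabla^2}{2m}+V+gn\mp U(z)\Big]\Phi_\pm,\qquad \Phi_\pm(0)=\frac{\psi_0}{\sqrt2}. \tag{1}
$$

Here $U=\hbar[\Omega(z)-\Omega(0)]/2$, $n_\pm=|\Phi_\pm|^2$, and $n=n_++n_-$ has unit integral. The order parameter is described by the polarization $s=(n_+-n_-)/n$ and the relative phase $\phi=\arg(\Phi_+\Phi_-^*)$. The local fringe visibility is $\sqrt{1-s^2}$, and the Rabi contrast is $C=2|\int\Phi_+^*\Phi_-|$.

Let the trap be even in $z$, and let $U$ be odd, nondecreasing, bounded and Lipschitz. Write $h=U'$. If $\Omega$ changes by $\Delta\Omega$ from one end of the cloud to the other, $U$ reaches $U_0=\hbar\Delta\Omega/4$ at the upper end. We measure energy in $U_0$, mass in $m$, and length in a unit $\ell$ comparable to the cloud size. Planck's constant then becomes $1/\Lambda$, where

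$$
\Lambda=\frac{\ell\sqrt{mU_0}}{\hbar}=\frac{\ell}{2}\sqrt{\frac{m\Delta\Omega}{\hbar}} .
$$

Many windings correspond to large $\Lambda$.

The hydrodynamic description [5,6] makes three approximations. It drops the quantum pressure, which is formally of order $\Lambda^{-2}$. It takes the spin and flow to be uniform over each cross section. It holds the total line density at its ground-state value $\rho(z)$, as is appropriate when the chemical potential $\mu$ far exceeds $U_0$. The line densities $\rho_\pm=\rho(1\pm s)/2$ and velocities $v_\pm$ then satisfy

$$
\partial_t\rho_\pm+\partial_z(\rho_\pm v_\pm)=0,\qquad
\partial_tv_\pm+v_\pm\partial_zv_\pm=-\partial_z\,(P\mp U\pm\kappa s). \tag{2}
$$

The second equation applies where $\rho_\pm>0$, and $P$ enforces $\rho_++\rho_-=\rho$. Equation (1) has $\kappa=0$. We keep the term $\kappa(z)$, which represents a small extra repulsion between atoms in the same dressed state, because the solution survives it.

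The total current vanishes. In terms of $w=v_+-v_-=\partial_z\phi/\Lambda$ we therefore have $v_\pm=\pm(1\mp s)w/2$, and where both states are present Eqs. (2) reduce to

$$
\rho\,\partial_ts+\tfrac12\partial_z\big[\rho(1-s^2)w\big]=0,\qquad
\partial_tw-\tfrac12\partial_z(sw^2)=2\,\partial_z(U-\kappa s). \tag{3}
$$

Now introduce a coordinate $\chi\in[-\pi/2,\pi/2]$, with $\chi=0$ at $z=0$, and choose the trap and torque as

$$
dz=\sqrt{\cos\chi}\;d\chi,\qquad \rho=\frac2\pi\cos^{3/2}\chi,\qquad U=\sin\chi,\qquad \kappa=\gamma\cos\chi, \tag{4}
$$

with $\gamma\ge0$ constant. Then $h=\sqrt{\cos\chi}$, and the half-length of the cloud is $R=1.198\,\ell$. The density vanishes linearly at the ends and stays within about 2 percent of its peak value from the Thomas-Fermi parabola $\rho(0)(1-z^2/R^2)$. The Rabi frequency is linear at the center and flattens toward the ends.

*For the profiles (4), an exact solution of Eqs. (2) that starts at rest with $s=0$ is*

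$$
s=a(t)\tan\chi,\qquad \phi=2\Lambda c(t)\sin\chi \qquad\text{for } a|\tan\chi|<1, \tag{5}
$$

*with fully polarized fluid, $s=\operatorname{sgn}z$, at rest outside this region, where*

$$
\dot a=2c\,(1+a^2),\qquad \dot c=1+a\,(c^2-\gamma),\qquad a(0)=c(0)=0. \tag{6}
$$

To verify this, note that $w=2ch$, so that

$$
\tfrac12\rho(1-s^2)w=\frac{2c}{\pi}\big(\cos^2\chi-a^2\sin^2\chi\big).
$$

The $z$ derivative of this flux is $-(4c/\pi)(1+a^2)\sqrt{\cos\chi}\,\sin\chi$, while $\rho\,\partial_ts=(2\dot a/\pi)\sqrt{\cos\chi}\,\sin\chi$. This gives the first of Eqs. (6). Next, $sw^2/2=2ac^2U$ and $\kappa s=\gamma aU$. Every term in the second of Eqs. (3) is thus proportional to $h$, which gives the second of Eqs. (6).

In the mixed region either velocity equation defines $\partial_zP$. In the polarized regions we set $\partial_zP=\operatorname{sgn}(z)\,h-\kappa'$, and we choose $P$ continuous. At the moving edges the densities are continuous, and the fluxes $\rho_\pm v_\pm$ and $\rho_\pm v_\pm^2$ vanish because each contains the factor $1-s^2$. The edges therefore carry no source of atoms or momentum, and the verification is complete.

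Differentiation shows that Eqs. (6) conserve $(c^2-\gamma-a)/\sqrt{1+a^2}$. The orbit is therefore

$$
c^2=a+\gamma-\gamma\sqrt{1+a^2}. \tag{7}
$$

The edges lie at $U=\pm(1+a^2)^{-1/2}$, so the number of windings between them is

$$
\mathcal N=\frac{2\Lambda}{\pi}\,\frac{c}{\sqrt{1+a^2}}. \tag{8}
$$

In the mixed region $\rho\sqrt{1-s^2}\,dz=(2/\pi)\sqrt{1-(1+a^2)U^2}\,dU$. The contrast is the Fourier transform of this semicircle:

$$
C=\frac{1}{\sqrt{1+a^2}}\left|\frac{2J_1(\pi\mathcal N)}{\pi\mathcal N}\right|. \tag{9}
$$

Consider first the SU(2)-symmetric case $\gamma=0$. Then $a=c^2$, and the entire motion follows from

$$
\dot c=1+c^4 . \tag{10}
$$

At early times $c\simeq t$, as for atoms held fixed in place. The polarized ends then advance inward, and windings slip off over the poles at the two edges. The number $\mathcal N\propto c/\sqrt{1+c^4}$ peaks at $c=1$. It falls to zero as $c\to\infty$, which happens at

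$$
t_c=\int_0^\infty\frac{dc}{1+c^4}=\frac{\pi}{2\sqrt2}.
$$

At that instant the dressed states are completely separated.

The solution continues through $t_c$ by time reversal, with $c$ returning from $-\infty$. To see this, put $\tau=|t-t_c|\simeq1/(3|c|^3)$. The mixed layer has width $O(c^{-2})$, and inside it $v_\pm=O(|c|)$ and $\partial_zP=O(c^4)$. Hence the densities converge, $\int\rho_\pm|v_\pm|\,dz\to0$, and $\int\rho_\pm v_\pm^2\,dz$ stays bounded. The force $\int|\partial_zP|\,dz=O(\tau^{-2/3})$ is integrable in time. The conservation laws for atom number and momentum thus hold across $t_c$, and the energy is the same on both sides. The cloud winds and unwinds once more with the opposite sign, and at $2t_c$ it is back in its initial state with $C=1$.

In physical units, the maximum winding number, the spacing $d_{\max}$ of the central windings at that moment, and the recurrence time are

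$$
\mathcal N_{\max}=\frac{\ell}{\pi\sqrt2}\sqrt{\frac{m\Delta\Omega}{\hbar}},\qquad
d_{\max}=2\pi\sqrt{\frac{\hbar}{m\Delta\Omega}},\qquad
t_{\rm recur}=\frac{2\pi^2\mathcal N_{\max}}{\Delta\Omega}. \tag{11}
$$

The maximum occurs at

$$
t_{\max}=\Big[\frac14+\frac{\ln(1+\sqrt2)}{2\pi}\Big]t_{\rm recur}=0.390\,t_{\rm recur}. \tag{12}
$$

The spacing is independent of the size of the cloud and of the interaction strength. The recurrence time exceeds the estimate $4\pi\mathcal N_{\max}/\Delta\Omega$ of Ref. [1] by the factor $\pi/2$.

For $\gamma>1$ the recurrence needs no continuation through a singular instant. The right side of Eq. (7) is concave, with simple zeros at $a=0$ and $a=2\gamma/(\gamma^2-1)$. The orbit is a closed curve, and it contains no fixed point because $\dot c=1-\gamma a\neq0$ at both zeros. The motion is therefore periodic, with $C=1$ after every period, and Eq. (8) gives arbitrarily many windings as $\Lambda$ grows.

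Moreover, the characteristic speeds of Eqs. (3) along the solution are

$$
-sw\pm\sqrt{(1-s^2)(\gamma-c^2)\cos\chi}. \tag{13}
$$

For $\gamma>1$, Eq. (7) gives $\gamma-c^2=\gamma\sqrt{1+a^2}-a>0$. The speeds are real throughout the cycle, so the local counterflow instability is absent. The required profile $\kappa\propto\rho^{2/3}$ is that of a ribbon with a Thomas-Fermi profile in one transverse direction. There $\kappa$ is proportional to the local chemical potential and $\rho$ to its $3/2$ power. This motion is a large-amplitude relative of the spin-dipole oscillation [7].

How do Eqs. (11) and (12) compare with the experiment? We use $2R=54\ \mu$m and $\Delta\Omega=2\pi\times60$ Hz from Ref. [1], with $\hbar/m=731\ \mu\text{m}^2/\text{s}$, and insert the same values in the formulas of Ref. [3].

| | Observed [1] | Eqs. (11), (12) | Ref. [3] |
|---|---|---|---|
| Maximum windings | 4 | 3.6 | 3.4 |
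| Time of maximum | about 75 ms | 74 ms | 84 ms |
| Recurrence time | 180 ms | 191 ms | 230 ms |

The predicted spacing is $8.7\ \mu$m. The agreement is better than the assumptions warrant, since the experimental cloud was spherical and $\Delta\Omega$ is approximate. The experiment also reports neither full contrast nor the second, reversed maximum. For the one-dimensional simulation of Ref. [3], the revival is placed at $14.1/\omega_z$, where $\omega_z$ is the axial trap frequency, while Eq. (11) gives $10.8/\omega_z$.

We now return to the three-dimensional equations (1), with quantum pressure and transverse flow included and with general trap and torque profiles. The work done by the torque is $W(t)=\int Uns$. Write $\Phi_\pm=\psi_0u_\pm$, integrate by parts, and use the stationary equation for $\psi_0$, as in Ref. [8]. Energy conservation becomes

$$
W=\int\Big[\frac{\hbar^2}{2m}\,n_0\big(|\nabla u_+|^2+|\nabla u_-|^2\big)+\frac g2(n-n_0)^2\Big]. \tag{14}
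$$

In scaled units, with $v_\pm$ the axial velocities, it follows that

$$
\int\big(n_+v_+^2+n_-v_-^2\big)\le2W,\qquad \int(n-n_0)^2\le\frac{2\|U\|_\infty}{g}. \tag{15}
$$

By the Thomas-Fermi limit we mean that, in these units, $U$ is fixed, $g\to\infty$, and $n_0$ converges in $L^1$ to a profile $n_\infty$ with line density $\rho$. No condition is placed on $\Lambda$. For any ball $\mathcal B$,

$$
\|n-n_0\|_1=2\int(n_0-n)_+\le2|\mathcal B|^{1/2}\|n-n_0\|_2+2\int_{\mathcal B^c}n_0 .
$$

Hence $\epsilon=\sup_t\|n-n_\infty\|_1$ tends to zero.

A winding costs no energy where the visibility vanishes, so we measure the twist with the squared visibility as a weight:

$$
Q=\frac{1}{2\Lambda}\int h\,n\,(1-s^2)\,\partial_z\phi .
$$

For each $a\ge0$, let $B_a(z)$ be the maximum of $h^2(1-\sigma^2)+2aU\sigma$ over $|\sigma|\le1$. The maximizer $\sigma_a(z)$ is $aU/h^2$, truncated to $[-1,1]$, and we take $\sigma_0=0$. Define

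$$
G(W)=\inf_{a\ge0}\Big[\int\rho B_a\,dz-2aW\Big],\qquad T(W)=\int_0^W\frac{dW'}{\sqrt{2W'G(W')}} .
$$

*In the Thomas-Fermi limit, solutions of Eq. (1) obey, at all times,*

$$
Q^2\le2W\,G(W),\qquad \big|T(W(t_2))-T(W(t_1))\big|\le|t_2-t_1| . \tag{16}
$$

More precisely, the first inequality holds for every limit point of $(W,Q)$, and the second for every locally uniform limit of $W(t)$. The strategy of combining energy balance with an optimal concentration profile is borrowed from bounds on the mixing of classical fluids [9].

The proof rests on a pointwise inequality, valid for all $|s|\le1$:

$$
h^2(1-s^2)\ \le\ h^2(1-2\sigma_as+\sigma_a^2)\ \le\ B_a-2aUs. \tag{17}
$$

The first difference is $h^2(s-\sigma_a)^2$. The second is $2(aU-h^2\sigma_a)(\sigma_a-s)$, which is nonnegative because $\sigma_a$ is the maximizer. Integrated against $n$, each member of Eq. (17) is at most

$$
M_a(W)=\int\rho B_a\,dz-2aW+\epsilon\|B_a\|_\infty .
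$$

Now $n(1-s^2)w^2/4=n_+n_-w^2/n\le n_+v_+^2+n_-v_-^2$. The Cauchy-Schwarz inequality and Eq. (15) therefore give $Q^2\le2WM_a(W)$. Letting $\epsilon\to0$ and minimizing over $a$ proves the first bound.

For the second, put $p(z)=\int_0^zh\sigma_a\,dz'$, so that $|p|\le|U|$. The two continuity equations give

$$
\frac{d}{dt}\Big[W-\int pn\Big]=\int h\big[(1-\sigma_a)n_+v_+-(1+\sigma_a)n_-v_-\big].
$$

Since $n_+(1-\sigma_a)^2+n_-(1+\sigma_a)^2=n(1-2\sigma_as+\sigma_a^2)$, the square of the right side is at most $2WM_a(W)$. The integral $\int pn$ changes by at most $2\epsilon\|U\|_\infty$. Thus, for $t_1<t_2$,

$$
|W(t_2)-W(t_1)|\le2\epsilon\|U\|_\infty+\int_{t_1}^{t_2}\sqrt{2WM_a(W)}\;dt .
$$

For $a=0$ we have $p=0$ and the first term is absent. The functions $W(t)$ are therefore uniformly Lipschitz and have convergent subsequences. Wherever a limit is differentiable, it satisfies $\dot W^2\le2W(\int\rho B_a\,dz-2aW)$ for every $a$. Minimizing gives $\dot W^2\le2WG(W)$, and integrating completes the proof.

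One consequence is a lower bound on the recurrence time. We have $C^2\le\int n(1-s^2)$, so $W\le\|U\|_\infty\sqrt{1-C^2}$, and full contrast requires $W=0$. A cloud that absorbs work $W_*$ and then regains full contrast therefore needs a time of at least $2T(W_*)$.

To evaluate $G$, note that $B_{a'}\ge h^2(1-\sigma_a^2)+2a'U\sigma_a$, with equality at $a'=a$. Hence $G$ is given parametrically by

$$
W=\int\rho\,U\sigma_a\,dz,\qquad G=\int\rho\,h^2(1-\sigma_a^2)\,dz . \tag{18}
$$

Complete separation, $a\to\infty$, corresponds to $W_s=\int\rho|U|\,dz$. For the profiles (4), $\sigma_a$ is precisely the polarization (5), and

$$
W=\frac{4}{3\pi}\frac{a}{\sqrt{1+a^2}},\qquad G=\frac{8}{3\pi}\frac1{\sqrt{1+a^2}} .
$$

Along the $\gamma=0$ solution $Q=\dot W=cG$ and $c^2=a$, so $Q^2=\dot W^2=2WG$. The exact solution thus saturates the twist bound and the speed limit at every instant. Their constants cannot be improved by any argument that uses only Eq. (15) and the continuity equations.

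On that solution $3\Lambda Q/4$ equals the winding number $\mathcal N$. Also, $2WG$ is largest at $a=1$. In this trap, therefore, every limiting GP evolution has $3|Q|/4\le\mathcal N_{\max}/\Lambda$ for all time, and none can separate and fully recombine in less than $t_{\rm recur}$.

The bounds apply equally to a three-dimensional harmonic trap with a linear gradient, cut off outside the cloud. Taking $\ell=R$, we have $\rho=\frac{15}{16}(1-z^2)^2$ and $U=z$. With $\lambda=1/a$, Eq. (18) gives $W=1/(7\lambda)$ and $G=1-1/(7\lambda^2)$ for $\lambda\ge1$, and

$$
W=\frac5{16}-\frac{5\lambda^2}{16}+\frac{3\lambda^4}{16}-\frac{5\lambda^6}{112},\qquad
G=\frac{5\lambda}4-\frac{\lambda^3}2+\frac{3\lambda^5}{28}
$$

for $\lambda\le1$. Simpson's rule gives $T(W_s)\approx0.895$. A complete separation and return therefore takes at least $3.58\,R\sqrt{m/\hbar\Delta\Omega}$, or 184 ms for the parameters of Ref. [1]. The coefficient for the solvable trap is 3.71, so this time scale is insensitive to the difference between the two profiles.

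When can the total density be driven to zero across the cloud? We return to physical units. *In a harmonic trap with a linear gradient, in the Thomas-Fermi limit at fixed $\Delta\Omega/\omega_z$, the total density never vanishes on the plane $z=z_0$ if*

$$
\Delta\Omega<\frac{32\sqrt2}{5}\,\omega_z\Big(1-\frac{z_0^2}{R^2}\Big)^{5/2}. \tag{19}
$$

Suppose that it does vanish there at some time. Let $r=\min(1,\sqrt{n/n_0})$, so that $r=0$ on the plane. On each line parallel to the axis, let $n_*$ be the minimum of $n_0$ over $|z-z_0|\le d$, and put $v_*=\sqrt{gn_*/m}$. The energy (14) on either half of this segment is at least

$$
e=\int\Big[\frac{\hbar^2n_*}{2m}(\partial_zr)^2+\frac{gn_*^2}{2}(1-r^2)^2\Big]dz\ \ge\ \hbar v_*n_*\int|\partial_zH|\,dz ,
$$

where $H=(1-r)^2(2+r)/3$ and we have completed the square in the usual way [10]. On the plane $H=2/3$, and everywhere $H\le\frac23(1-r^2)^2$. The variation of $H$ is at least $2/3$ minus its mean, so

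$$
\int|\partial_zH|\,dz\ \ge\ \frac23-\frac{2}{3d}\int(1-r^2)^2dz\ \ge\ \frac23-\frac{4e}{3\,d\,g\,n_*^2}.
$$

Solving for $e$ and summing over both halves of every line gives

$$
W\ \ge\ \int\frac{\frac43\hbar v_*n_*}{1+4\hbar/(3mv_*d)}\,dx\,dy . \tag{20}
$$

This holds for any trap and any $d>0$, with no limit taken.

Now take the Thomas-Fermi limit, and then $d/R\to0$. In the interior $n_0$ tends to the inverted parabola [11] with $\mu=m\omega_z^2R^2/2$, and the right side of Eq. (20) tends to $(\hbar\omega_z/\sqrt2)(1-z_0^2/R^2)^{5/2}$. This is the energy per atom of a planar dark soliton. On the other hand, $W\le\int|U|n$, which tends to $5\hbar\Delta\Omega/64$ uniformly in time. The two estimates are incompatible when Eq. (19) holds, which proves the statement.

At the center the threshold is $\Delta\Omega=9.05\,\omega_z$, whatever the atom number. For $\omega_z=2\pi\times7.8$ Hz it is $2\pi\times71$ Hz, a little above the $2\pi\times60$ Hz used in Ref. [1]. We have not shown that a node must form above the threshold. The exact solution does, however, focus all of the available work onto the central plane as $t\to t_c$, which suggests that the threshold is of the right order.

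It remains open how closely a real condensate follows the exact solution. For $\gamma=0$ the speeds (13) are complex. This is the counterflow instability [5,12], and we expect it to spoil the recurrence when the windings are numerous. The separation at $t_c$ also passes through scales at which quantum pressure and compressibility matter, so a real bounce need not be elastic. Near that instant $s$ is linear in $z$ and $w$ is uniform. The layer then has the form of Talanov's self-focusing solution [13], with intensity $(1-s^2)w^2/4$, whose dispersive regularization is studied in Ref. [14]. The solutions with $\gamma>1$ have neither complex speeds nor a collapse, and offer the most direct route to a many-winding recurrence at full contrast.

**References**

[1] M. R. Matthews, B. P. Anderson, P. C. Haljan, D. S. Hall, M. J. Holland, J. E. Williams, C. E. Wieman, and E. A. Cornell, Phys. Rev. Lett. **83**, 3358 (1999).

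[2] J. Williams, R. Walser, J. Cooper, E. A. Cornell, and M. Holland, Phys. Rev. A **61**, 033612 (2000).

[3] Q-H. Park and J. H. Eberly, Phys. Rev. Lett. **85**, 4195 (2000). The recurrence time in the table is their partial revival $t_R$. Their full cycle takes 291 ms.

[4] C. Hamner, Y. Zhang, J. J. Chang, C. Zhang, and P. Engels, Phys. Rev. Lett. **111**, 264101 (2013).

[5] A. Lamacraft, Phys. Rev. A **77**, 063622 (2008).

[6] T. Congy, A. M. Kamchatnov, and N. Pavloff, SciPost Phys. **1**, 006 (2016).

[7] A. Sartori, J. Marino, S. Stringari, and A. Recati, New J. Phys. **17**, 093036 (2015).

[8] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[9] G. Menon and F. Otto, Commun. Math. Phys. **257**, 303 (2005); K. Kalinin, G. Menon, and B. Wu, arXiv:2303.01889; B. Gebhard, arXiv:2409.16886.

[10] E. B. Bogomolny, Sov. J. Nucl. Phys. **24**, 449 (1976).

[11] F. Dalfovo, S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. **71**, 463 (1999).

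[12] C. K. Law, C. M. Chan, P. T. Leung, and M.-C. Chu, Phys. Rev. A **63**, 063612 (2001).

[13] V. I. Talanov, JETP Lett. **2**, 138 (1965).

[14] B. I. Suleimanov, JETP Lett. **106**, 400 (2017); D. Bilman, L. Ling, and P. D. Miller, Duke Math. J. **169**, 671 (2020); R. J. Buckingham, R. M. Jenkins, and P. D. Miller, arXiv:2507.01393.
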